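\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{Jump Kernels and Transition Densities\\ for Powers of Brownian Green Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be the Brownian Green kernel of a regular domain of $\RR^d$, $d\ge3$. It is known that $g^\beta$ is the Green kernel of a Feller process for $1\le\beta<d/(d-2)$. We describe this process for every $\beta>1$ in that range. It is purely discontinuous, with a smooth and strictly positive jump kernel. In every bounded Lipschitz domain we give matching upper and lower bounds for its jump kernel, its killing rate and its transition density. In $C^{1,\gamma}$ domains the jump kernel behaves like a power $q$ of the distance to the boundary, where $q$ solves an explicit equation. For $d=3$ and $\beta=2$ one finds $q\approx1.8606$.
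\end{abstract}

\section{Introduction and Main Results}

The subject of this paper is the Markov process whose Green kernel is a power of the Green kernel of Brownian Motion (BM). Let $\O\subset\RR^d$, $d\ge3$, be a regular open set and let $g$ be its Green kernel, normalized so that $g(x,y)=|x-y|^{2-d}$ when $\O=\RR^d$. We fix
$$
1<\beta<\frac d{d-2},\qquad \alpha=d-\beta(d-2)\in(0,2),
$$
and write $K=g^\beta$ both for the kernel and for its integral operator. Dellacherie, Duarte, Mart\'inez, San Mart\'in and Vandaele \cite[Theorem 1.1]{DDMSV} proved that there is a unique Feller process $X$ in $\O$, possibly with finite lifetime, such that
$$
\EE_x\Big(\int_0^\infty f(X_t)\,dt\Big)=Kf(x),\qquad f\in C_c(\O).
$$
For $\O=\RR^d$ this is an isotropic $\alpha$-stable process, with jump kernel $c_*|x-y|^{-d-\alpha}$. For other sets $X$ is obtained from the complete maximum principle, which does not say how it moves. We take the existence of $X$ from \cite{DDMSV}, and strengthen that theorem by describing the process.

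Since $X$ never changes component, we assume that $\O$ is connected. We put $\delta(x)=\mathrm{dist}(x,\O^c)$. Our first result needs no further hypothesis.

\begin{theorem}\label{the:1}
Let $\O$ be a regular domain. Then $X$ is symmetric and has no diffusion part. Its extended Dirichlet space is the completion of $C_c^\infty(\O)$ for
$$
\E(u,u)=\frac12\iint (u(x)-u(y))^2J(x,y)\,dx\,dy+\int u(x)^2\kappa(x)\,dx,
$$
where $0\le\kappa\le C\delta^{-\alpha}$ and $J$ is $C^\infty$ and strictly positive off the diagonal. Moreover,
\begin{equation}\label{eq:diag}
\big|\,|x-y|^{d+\alpha}J(x,y)-c_*\big|\le C\,\frac{|x-y|}{\delta(x)}\qquad\hbox{if } |x-y|\le c\,\delta(x).
\end{equation}
The constants depend only on $d$ and $\beta$.
\end{theorem}

Assume now that $\O$ is a bounded Lipschitz domain and fix $o\in\O$. For $x\in\O$ and $0<r\le 1+\mathrm{diam}\,\O$, choose a point $x_r\in\O$ with $|x_r-x|\le r$ and $\delta(x_r)\ge cr$, and write $f_r(x)=f(x_r)$. Define
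$$
\varphi=1\wedge K(\cdot,o),\qquad
\psi=J(\cdot,o)\ \hbox{ outside } B(o,\delta(o)/2),\qquad \psi=1\ \hbox{ in } B(o,\delta(o)/2).
$$

\begin{theorem}\label{the:2}
Let $\O$ be a bounded Lipschitz domain.
\begin{enumerate}
\item We have $\kappa\asymp\delta^{-\alpha}$ and, with $R=|x-y|$,
\begin{equation}\label{eq:J}
J(x,y)\asymp\frac{\psi(x)\psi(y)}{\psi_R(x)\psi_R(y)}\,\frac1{R^{d+\alpha}}.
\end{equation}
\item $X$ has a continuous transition density $p_t(x,y)$. For $t\le1$, with $\tau=t^{1/\alpha}$ and $R=|x-y|+\tau$,
\begin{equation}\label{eq:p}
p_t(x,y)\asymp\frac{\varphi(x)\varphi(y)}{\varphi_\tau(x)\varphi_\tau(y)}\;\frac{\psi_\tau(x)\psi_\tau(y)}{\psi_R(x)\psi_R(y)}\;\frac t{R^{d+\alpha}}.
\end{equation}
For $t\ge1$, $p_t(x,y)\asymp e^{-\lambda_1t}\varphi(x)\varphi(y)$, where $1/\lambda_1$ is the norm of $K$ on $L^2(\O)$.
\end{enumerate}
\end{theorem}

In smoother domains we determine $\psi$. For $0<t<1$ let
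$$
k(t)=t^{-\beta}\int_{\RR^{d-1}}\Big[\big(|z|^2+(1-t)^2\big)^{1-\frac d2}-\big(|z|^2+(1+t)^2\big)^{1-\frac d2}\Big]^\beta dz.
$$
This function is integrable, and it extends near $0$ to a smooth even function with $k(0)>0$.

\begin{theorem}\label{the:3}
The equation
\begin{equation}\label{eq:theta}
\int_0^1k(t)\,t^{2\beta-\alpha+\theta}\,dt+\int_0^1\frac{k(t)-k(0)}{t^{1+\theta}}\,dt=\frac{k(0)}\theta
\end{equation}
has exactly one root $\theta\in(0,2)$. Put $q=\beta-\alpha+\theta$. If $\O$ is a bounded $C^{1,\gamma}$ domain, $0<\gamma\le1$, then $\varphi\asymp\delta^\beta$ and $\psi\asymp\delta^q$. Consequently
$$
J(x,y)\asymp\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^q\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^q\frac1{|x-y|^{d+\alpha}},
$$
and for $t\le1$, with $\tau$ and $R$ as in \eqref{eq:p},
$$
p_t(x,y)\asymp\Big(1\wedge\frac{\delta(x)}\tau\Big)^\beta\Big(1\wedge\frac{\delta(y)}\tau\Big)^\beta
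\Big(1\wedge\frac{\delta(x)+\tau}R\Big)^q\Big(1\wedge\frac{\delta(y)+\tau}R\Big)^q\frac t{R^{d+\alpha}}.
$$
\end{theorem}

\begin{example}
Take $d=3$ and $\beta=2$, so that $\alpha=1$. Then $t^2k(t)=-2\pi\log(1-t^2)$. Integrating term by term turns \eqref{eq:theta} into $\sum_{n\ge1}(4n^2-(q+1)^2)^{-1}=0$, that is,
$$
\tan\frac{\pi(q+1)}2=\frac{\pi(q+1)}2,\qquad q\approx1.8606.
$$
The Green kernel vanishes at the boundary like $\delta^2$, and the jump kernel like $\delta^{q}$.
\end{example}

\begin{remark}
The results cover the whole range of \cite[Theorem 1.1]{DDMSV} other than $\beta=1$, which is killed BM. We do not treat the planar kernels of \cite{DDMSV}, and our boundary estimates are for bounded domains.
\end{remark}

Stability under powers goes back to results on inverse $M$-matrices \cite{Chen,DMS}, which Eisenbaum \cite{Ei} extended to continuous Green functions. The paper \cite{DDMSV} also proves that a transition density exists. We know of no earlier estimate of $J$ or $p_t$ in a bounded domain. For $\beta=2$ and a half-space, the inversion of $K$ occurs in the physics of the large $N$ vector model. There it is carried out by integrating over parallel hyperplanes \cite{MO} or by hyperbolic harmonic analysis \cite{CPK}, and boundary exponents appear as zeros of a transform of $K$. Equation \eqref{eq:theta} is of that kind.

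Formula \eqref{eq:J} has the shape of Bogdan's estimate \cite{Bo} for $g$. Estimates resembling \eqref{eq:p} were proved for killed stable processes by Bogdan, Grzywny and Ryznar \cite{BGR}, and for jump kernels that vanish or blow up at the boundary by Cho, Kim, Song and Vondra\v cek \cite{CKSV1,CKSV3}; see also \cite{CKSV2}. In those works the jump kernel is given, while here it is the main unknown. From them we borrow the use of power barriers and the lower bound by a single jump.

Our starting point is that $J(\cdot,y)$ solves a linear equation with a maximum principle, whose kernel is explicit in terms of $g$ and vanishes at $y$. The sign of this kernel comes from the convexity of $t^\beta$, as in the matrix arguments of \cite{Chen,DMS}.

Section \ref{sec:local} studies the generator of $X$ locally. Section \ref{sec:eq} derives the equation for $J$ and completes the proof of Theorem \ref{the:1}. Lipschitz domains are treated in Section \ref{sec:lip} and $C^{1,\gamma}$ domains in Section \ref{sec:smooth}. Section \ref{sec:density} estimates the density. The Appendix collects what we use about BM in Lipschitz domains.

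We write $g_y=g(\cdot,y)$, and likewise $K_y$ and $J_y$. The relation $f\asymp h$ means that $f/h$ lies between two positive constants. From Section \ref{sec:lip} on, constants may depend on $\O$ and $o$. Cutoffs are smooth, compactly supported and take values in $[0,1]$. Balls are intersected with $\O$ where necessary, and functions vanish at the cemetery.

\section{The generator in regular domains}\label{sec:local}

We first check symmetry. For $0\le a\in C_c(\O)$ let $Vf(x)=\EE_x\int_0^\infty e^{-\int_0^ta(X_s)ds}f(X_t)\,dt$. The Markov property gives $Vf=K(f-aVf)$ for $f\in C_c(\O)$. As $K$ is symmetric,
$$
\langle Vf,h-aVh\rangle=\langle f-aVf,Vh\rangle,
$$
so $V$ is symmetric. Letting $a$ increase to a constant shows that the resolvent of $X$ is symmetric.

Thus $X$ has a regular transient Dirichlet form $\E$, with extended space $\F_e$. By \cite[Section 1.5]{FOT}, for $f\in C_c(\O)$ we have $Kf\in\F_e$ and $\E(Kf,u)=\langle f,u\rangle$. The Beurling--Deny formula \cite[Sections 3.2, 4.5]{FOT} splits $\E$ into a strongly local part, a jump part with measure $J(dx,dy)$ and a killing part with measure $\kappa(dx)$.

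Harnack's inequality and the gradient estimates for harmonic functions give
\begin{equation}\label{eq:der}
|\partial_x^jK(x,l)|\le C_jK(x,l)\,(\delta(x)\wedge|x-l|)^{-|j|}.
\end{equation}
Write $B_s=B(0,s)$. For local statements we translate and dilate so that $B_{R_0}\subset\O$, where $R_0=R_0(d,\beta)$ is large. On $B_{12}\times B_{12}$ all derivatives of $|x-y|^{2-d}-g(x,y)$ are $O(R_0^{2-d})$. Since $d-2\ge1$, it follows that there
\begin{equation}\label{eq:symb}
\big|\partial_x^i\partial_z^j\big(K(x,x+z)-|z|^{\alpha-d}\big)\big|\le C_{ij}R_0^{2-d}|z|^{\alpha+1-d-|j|}.
\end{equation}
So $K$ is an elliptic pseudodifferential operator of order $-\alpha$. It differs from the Riesz potential by an operator of order $-\alpha-1$, whose symbol bounds do not depend on $\O$. For the calculus we refer to \cite[Section 18.1]{Ho}.

\begin{lemma}\label{lem:core}
If $B_{R_0}\subset\O$ and $\phi\in C_c^\infty(B_5)$, then $\phi\in\F_e$ and $\E(\phi,\phi)\le C\|\phi\|_{C^1}^2$. The space $C_c^\infty(\O)$ is dense in $\F_e$.
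\end{lemma}

\begin{proof}
Let $f_0$ be a nonzero, radially nonincreasing cutoff in $B_1$, and let $f_1,\dots,f_{2d}$ be its translates by the vectors $\pm10e_j$. Put $u_i=Kf_i$, so that $\E(u_i,u_i)\le C$. For the Riesz kernel, $(u_1,\dots,u_{2d})$ is a smooth embedding of $\overline{B_6}$, and $\inf_{B_5}u_0>\sup_{B_6^c}u_0$. Both properties hold uniformly for $K$ if $R_0$ is large, by \eqref{eq:symb} and because $K(x,y)\le|x-y|^{\alpha-d}$. Hence, on all of $\O$,
$$
|\phi(x)-\phi(y)|\le C\|\phi\|_{C^1}\sum_i|u_i(x)-u_i(y)|,\qquad|\phi|\le C\|\phi\|_\infty u_0 .
$$
Normal contractions in several variables operate on Dirichlet spaces \cite[Section I.4]{MR}, which gives the first assertion. In particular $C_c^\infty(\O)\subset\F_e$.

The functions $u=Kf$, $f\in C_c^\infty(\O)$, are dense in $\F_e$, since their orthogonal complement is trivial. They are smooth and belong to $C_0(\O)$. Take smooth contractions $\Phi_n$ of $\RR$ that vanish near $0$ and tend to the identity. Then $\Phi_n(u)\in C_c^\infty(\O)$ tends weakly to $u$.
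\end{proof}

\begin{proposition}\label{pro:L}
There is a pseudodifferential operator $L$ of order $\alpha$ on $\O$ such that $\E(\phi,f)=\langle L\phi,f\rangle$ on $C_c^\infty(\O)$. If $B_{R_0}\subset\O$, then on $B_1$ it differs from the operator for $\RR^d$ by an operator of order $\alpha-1$, with symbol bounds depending only on $d$ and $\beta$.
\end{proposition}

\begin{proof}
Let $Q$ be a real symmetric parametrix of $K$ on $B_8$, with kernel supported in $|x-y|\le1$. By \eqref{eq:symb}, $Q$ has the form asserted for $L$. For $f\in C_c^\infty(B_2)$ write $KQf=f+Rf$ on $\O$. Then $Rf\in\F_e$ is smooth. Using \eqref{eq:der} away from $B_4$, we have for every $N$
$$
\|Rf\|_{C^1(B_5)}+\|Rf\|_{\infty}\le C_N\|f\|_{H^{-N}}.
$$
For $\phi\in C_c^\infty(B_2)$ we have $\E(\phi,f)-\langle\phi,Qf\rangle=-\E(\phi,Rf)$. Split $Rf$ with a cutoff $\chi\in C_c^\infty(B_5)$ equal to $1$ on $B_4$. Lemma \ref{lem:core} bounds $\E(\phi,\chi Rf)$. The other term is at most $\|\phi\|_\infty\|Rf\|_\infty J(B_2\times B_4^c)$. This mass is bounded by the energy of a cutoff in $B_4$ equal to $1$ on $B_2$. Therefore
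$$
|\E(\phi,f)-\langle\phi,Qf\rangle|\le C_N\|\phi\|_{C^1}\|f\|_{H^{-N}}.
$$
The left side is symmetric, so the same bound holds with $\phi$ and $f$ exchanged. Apply both bounds to a fixed cutoff multiplied by $e^{i\omega\cdot x}$ and by $e^{i\omega'\cdot x}$. The localized kernel of the difference then has a rapidly decreasing Fourier transform, so it is smooth, with uniform bounds.

If $\phi$ and $f$ are supported in small balls around two distinct points, the same argument applies, using a parametrix at each point. Hence the kernel of $\E$ is smooth off the diagonal.
\end{proof}

Off the diagonal the kernel of $L$ is $-J$. So $J$ has a smooth density, and \eqref{eq:diag} follows by scaling. The strongly local part of $\E$ has the form $\sum\int\partial_iu\,\partial_ju\,d\nu_{ij}$ on $C_c^\infty(\O)$. It vanishes, because the energy of $\phi(x)e^{i\omega\cdot x}$ is $O(|\omega|^\alpha)$ and $\alpha<2$. Scaling also gives
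\begin{equation}\label{eq:Lphi}
|L\phi(x)|\le C\max_{j\le2}r^{j-\alpha}\|D^j\phi\|_\infty,\qquad\phi\in C_c^\infty(B(x,r)),\ r\le c\,\delta(x).
\end{equation}
On an open set where a cutoff $\chi$ equals $1$, the Beurling--Deny formula gives $\kappa+\int(1-\chi(l))J(\cdot,l)\,dl=L\chi$ as measures. With Fatou's lemma we obtain
\begin{equation}\label{eq:tail}
\kappa\le C\delta^{-\alpha},\qquad\int_{|l-x|>r}J(x,l)\,dl\le Cr^{-\alpha}\quad\hbox{for all $x$ and }r\le\delta(x).
\end{equation}
Of Theorem \ref{the:1}, only the strict positivity of $J$ remains to be proved.

Let $T$ be a pseudodifferential operator of order less than $2$, with kernel $t(x,l)$ off the diagonal. If $u$ is smooth near $x$ and $\chi$ is a small cutoff equal to $1$ near $x$, we put
$$
Tu(x)=T(\chi u)(x)+\int t(x,l)(1-\chi(l))u(l)\,dl,
$$
provided the integral converges absolutely. This does not depend on $\chi$. If $u$ and $\nabla u$ vanish at $x$, then $\chi u\to0$ in every $C^s$, $s<2$, as $\chi$ shrinks. Hence
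\begin{equation}\label{eq:touch}
u(x)=0,\ \nabla u(x)=0\quad\Longrightarrow\quad Tu(x)=\int t(x,l)u(l)\,dl.
\end{equation}

\begin{lemma}\label{lem:inv}
We have $LK_l(x)=0$ for all $x\ne l$. If $u\ge0$ is smooth near $x$ and $Ku(x)<\infty$, then $LKu(x)=u(x)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ on an open set $U$. If $\phi\in C_c^\infty(U)$ and $f\in C_c^\infty(\O)$ is supported outside the support of $\chi$, then $\E(Kf,\phi)=0$. Writing $Kf=\chi Kf+(1-\chi)Kf$, we get
\begin{equation}\label{eq:star}
\int(1-\chi(a))K(a,l)J(a,x)\,da=L(\chi K_l)(x)
\end{equation}
for almost all $x\in U$ and $l\notin\operatorname{supp}\chi$. Both sides are continuous in $(x,l)$. For the left side this follows from \eqref{eq:tail} and the fact that $K(a,l)\to0$ as $a$ leaves the compact subsets of $\O$. So \eqref{eq:star} holds for all such $x$ and $l$, which is the first assertion.

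For $u\in C_c^\infty(\O)$, the second assertion follows from $\E(Ku,\phi)=\langle u,\phi\rangle$ and continuity. For $u$ vanishing near $x$, integrate \eqref{eq:star} against $u$; its right side is at most $CK(x,l)$ by \eqref{eq:der} and \eqref{eq:Lphi}. The general case is a sum of these two.
\end{proof}

\section{An equation for the jump kernel}\label{sec:eq}

Let $v$ be positive and harmonic in an open subset of $\O$. On that set define
$$
\A_vu=v^{\beta-1}\Delta\big(v^{1-\beta}Ku\big).
$$
This is a pseudodifferential operator of order $2-\alpha$. If $vh$ is harmonic, then $\Delta(v\,\Phi(h))=v\,\Phi''(h)|\nabla h|^2$. Taking $h=g_l/v$ and $\Phi(h)=h^\beta$, we find that the kernel of $\A_v$ off the diagonal is
\begin{equation}\label{eq:n}
n_v(x,l)=\beta(\beta-1)\,K(x,l)\,\Big|\nabla_x\log\frac{g(x,l)}{v(x)}\Big|^2\ge0.
\end{equation}
We extend $\A_v$ as we did $T$ above. By \eqref{eq:der}, the extension agrees with the defining formula whenever $K|u|(x)<\infty$.

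The singularity of $J_y$ at $y$ is not integrable. But for $v=g_y$ we have $n_v(x,l)=O(|l-y|^2)$, so $\A_vJ_y$ is well defined.

\begin{proposition}\label{pro:eq}
For every $y\in\O$, we have $\A_{g_y}J_y=0$ in $\O\setminus\{y\}$.
\end{proposition}

\begin{proof}
Let $v=g_y$ and let $\chi$ be a small cutoff equal to $1$ near $y$. By \eqref{eq:star},
\begin{equation}\label{eq:star2}
K((1-\chi)J_y)(x)=L(\chi K_x)(y),\qquad x\notin\operatorname{supp}\chi .
\end{equation}
Apply $v^{\beta-1}\Delta v^{1-\beta}$ in the variable $x$. The right side becomes $L(\chi\,n_v(x,\cdot))(y)$. By \eqref{eq:touch} this equals $-\int\chi(l)n_v(x,l)J(l,y)\,dl$.
\end{proof}

\begin{lemma}\label{lem:wh}
Let $v$ be positive and harmonic in $B(z,r)\subset\O$. Let $u\ge0$ on $\O$ be smooth in $B(z,r)$, with $\A_vu\le0$ there. Then, for $s\le cr$,
$$
\inf_{B(z,2s)}u\ge c\,s^{-d}\int_{B(z,s)}u.
$$
\end{lemma}

\begin{proof}
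For $x,l\in B(z,3s)$ we have $|\nabla_x\log g(x,l)|\ge c/s$ and $|\nabla\log v|\le C/r$. So $n_v(x,l)\ge cs^{\alpha-d-2}$ if $s/r$ is small. Take a cutoff $\chi$ in $B(z,3s)$ equal to $1$ on $B(z,2s)$. By \eqref{eq:symb}, $|\A_v\chi|\le Cs^{\alpha-2}$ in $B(z,3s)$. Let $\sigma$ be the largest number with $\sigma\chi\le u$. Equality holds at some $x\in\operatorname{supp}\chi$, and \eqref{eq:touch} gives
$$
0\ge\A_vu(x)\ge-C\sigma s^{\alpha-2}+cs^{\alpha-d-2}\int_{B(z,s)}(u-\sigma).
$$
This is the required lower bound for $\sigma$.
\end{proof}

The set $\{J_y>0\}$ is open, and it is nonempty by \eqref{eq:diag}. By the lemma it is closed in the connected set $\O\setminus\{y\}$. This completes the proof of Theorem \ref{the:1}.

\medskip

We also need an integrated form of the equation. For $x\ne y$ put
$$
\xi^{x,y}(a,l)=\frac{g(a,l)g(x,y)}{g(x,l)g(a,y)}-1,\qquad
\mu^{x,y}(dl)=\frac{K(x,l)J(l,y)}{K(x,y)}\,dl,\qquad
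\Theta(t)=(1+t)^\beta-1-\beta t\ge0.
$$
Note that $\xi^{x,y}(a,l)$ vanishes if $a=x$ or $l=y$, and that $\xi^{y,x}(l,a)=\xi^{x,y}(a,l)$. By \eqref{eq:star2}, $\mu^{x,y}$ is finite outside every neighbourhood of $y$. We call $h$ \emph{$y$-harmonic} if $hg_y$ is harmonic.

\begin{lemma}\label{lem:H}
Let $U\subset\O$ be open, with $x\in U$ and $y\notin\overline U$. Write $\xi=\xi^{x,y}$ and $\mu=\mu^{x,y}$. Then
$$
H_U^{x,y}(a)=\int_U(1+\xi(a,l))^\beta\,\mu(dl)+\int_{\O\setminus U}\Theta(\xi(a,l))\,\mu(dl)
$$
is $y$-harmonic in $U$. Its first term equals $\mu^{a,y}(U)$, and $H_U^{x,y}(x)=\mu(U)$.
\end{lemma}

\begin{proof}
The last assertions follow from $(1+\xi(a,l))^\beta\mu(dl)=\mu^{a,y}(dl)$. Locally uniformly in $a\in U$, the second integrand and its derivatives in $a$ are bounded, and are $O(|l-y|^2)$ near $y$. With $v=g_y$, the functions $v$ and $v\,\xi(\cdot,l)$ are harmonic away from $l$ and $y$. Hence
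$$
v^{\beta-1}\Delta(vH_U^{x,y})=\A_v(\ind_UJ_y)+\int_{\O\setminus U}n_v(\cdot,l)J(l,y)\,dl=\A_vJ_y=0.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\O$ be bounded and $v=g_y$. Let $u$ be smooth in $\O\setminus\{y\}$, with $\A_vu\le0$ on $\{u<0\}$. If $v^{1-\beta}Ku^-$ is bounded and tends to $0$ at $\partial\O$, then $u\ge0$.
\end{lemma}

\begin{proof}
Choose a smooth, convex, nonincreasing $\Phi$ that vanishes on $[0,\infty)$, with $0\le t^--\Phi(t)\le\e$ and $|\Phi(t)-t\Phi'(t)|\le\e$. Apply \eqref{eq:touch} to $\Phi(u)$ minus its affine approximation at $u(x)$. This gives
$$
\A_v\Phi(u)\ge\Phi'(u)\A_vu-\e|\A_v1|\ge-\e|\A_v1|.
$$
As $\e\to0$, $K\Phi(u)\to Ku^-$ uniformly. So $v^{1-\beta}Ku^-$ is subharmonic in $\O\setminus\{y\}$. It is bounded and the point $y$ is polar, so it vanishes by the maximum principle.
\end{proof}

\section{The jump kernel in bounded Lipschitz domains}\label{sec:lip}

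\subsection{A product formula}

Let $M$ be the large constant of the Appendix. Given $z\in\O$ and $r>0$, put $D_j=\O\cap B(z,M^jr)$ and assume that $D_9\neq\O$. Choose $A\in D_4\setminus D_3$ with $\delta(A)\ge cr$. Let $B$ be a ball centred at $A$ whose radius is a small fixed multiple of $r$. For $x\in D_0$ and $y\notin D_9$, estimate \eqref{eq:bog} gives
\begin{equation}\label{eq:3G}
g(x,A)\,g(A,y)\asymp r^{2-d}g(x,y).
\end{equation}

\begin{proposition}\label{pro:prod}
For $x\in D_0$ and $y\in\O\setminus D_9$,
\begin{equation}\label{eq:prod}
J(x,y)\asymp r^{d+\alpha}\,\inf_BJ_x\,\inf_BJ_y,
\end{equation}
and
\begin{equation}\label{eq:carl}
\mu^{x,y}(D_6)\le Cr^\alpha\,\frac{\inf_BJ_y}{K(A,y)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $E=\O\setminus\overline{D_1}$ and
$$
\xi=\xi^{x,y},\quad\mu=\mu^{x,y},\quad\mu'=\mu^{y,x},\quad m=\mu(D_6),\quad m'=\mu'(E),\quad H=H^{x,y}_{D_6},\quad H'=H^{y,x}_E.
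$$

\emph{Step 1: we have $J(x,y)\le CK(x,y)\,mm'$.}

We first note that $H$ is bounded on $\O\cap B(z,s)$ for each $s<M^6r$, with a bound that may depend on $x,y$ and $s$. For its first term this follows from \eqref{eq:star2} and \eqref{eq:der}. In its second term $\xi$ is bounded, by \eqref{eq:bog}. Being $x$-harmonic in $l$, it is then uniformly $O(|l-y|)$ near $y$. Similarly $H'$ is bounded at positive distance from $D_1$. So Lemma \ref{lem:app}(i) applies and gives
\begin{equation}\label{eq:HH}
H\le Cm\ \hbox{ on }D_5,\qquad H'\le Cm'\ \hbox{ on }\O\setminus D_2.
\end{equation}
For $l\notin D_6$ and $a\in D_1$ put
$$
S(l)=\sup_{b\in D_4}|\xi(b,l)|,\qquad S'(a)=\sup_{b\in\O\setminus D_3}|\xi(a,b)|.
$$
We have $\Theta(t)\asymp t^2$ on bounded subsets of $[-1,\infty)$. Thus \eqref{eq:HH} and Lemma \ref{lem:app}(ii) give
$$
\int_{\O\setminus D_6}S^2\,d\mu\le Cm,\qquad\int_{D_1}S'^2\,d\mu'\le Cm'.
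$$
By Lemma \ref{lem:app}(iii) applied to $\xi(\cdot,l)$, we have $|\xi(a,l)|\le3S'(a)S(l)$. Therefore
\begin{equation}\label{eq:double}
\int_{D_1}\int_{\O\setminus D_6}\Theta(\xi(a,l))\,\mu(dl)\,\mu'(da)\le Cmm'.
\end{equation}

Consider the linear functional $\ell(f)=L(\ind_{D_1}K_yf)(x)/K(x,y)$. If $f$ and $\nabla f$ vanish at $x$, then $\ell(f)=-\int_{D_1}f\,d\mu'$. Let $b\notin D_3$. The function $K_y(1+\xi(\cdot,b))^\beta$ is a multiple of $K_b$. Since $LK_y(x)=LK_b(x)=0$, we get
$$
\ell(1)=m',\qquad\ell\big((1+\xi(\cdot,b))^\beta\big)=\int_E(1+\xi(a,b))^\beta\mu'(da).
$$
Writing $\beta\xi=(1+\xi)^\beta-1-\Theta(\xi)$, we obtain
$$
\beta\,\ell(\xi(\cdot,b))=H'(b)-m'.
$$
By \eqref{eq:HH} this is $O(m')$. Lemma \ref{lem:app}(iii) writes $H$ on $D_3$ as $m+\int\xi(\cdot,b)\nu(db)$, with $\nu$ of mass at most $Cm$. Hence $\ell(H)\le Cmm'$.

Finally, let $F=K(\ind_{D_6}J_y)$. By Lemma \ref{lem:inv}, $LF(x)=J(x,y)$. Since $F\ge0$, we have $LF(x)\le L(\ind_{D_1}F)(x)$. Moreover $F/K_y$ is the first term of $H$. Therefore
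$$
\frac{J(x,y)}{K(x,y)}\le\ell(H)-\ell\Big(\int_{\O\setminus D_6}\Theta(\xi(\cdot,l))\,\mu(dl)\Big).
$$
The last term, with its sign, is the double integral in \eqref{eq:double}. This proves Step 1.

\smallskip
\emph{Step 2: bounds for $m$ and $m'$.}

Let $b\in B$. The argument for \eqref{eq:HH}, with base point $b$, gives
$$
m\le H^{b,y}_{D_6}(x)\le C\mu^{b,y}(D_6).
$$
Choose $a_1\in D_8\setminus D_7$ with $\delta(a_1)\ge cr$. By \eqref{eq:cross}, $\xi^{b,y}(a_1,l)\le-2/3$ for all $l\in D_6$. Let $U$ be a Harnack chain from $2B$ to $a_1$. It consists of a bounded number of balls of radius comparable to $r$, at distance at least $cr$ from $\partial\O\cup\{y\}$. Lemma \ref{lem:H} and Harnack's inequality give
$$
\Theta(-2/3)\,\mu^{b,y}(D_6\setminus U)\le H^{b,y}_U(a_1)\le C\mu^{b,y}(U).
$$
Thus $m\le C\mu^{b,y}(U)$. Average over $b\in B$, using $K(b,l)\le|b-l|^{\alpha-d}$. We get
$$
m\le Cr^{\alpha-d}K(A,y)^{-1}\int_UJ_y .
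$$
Lemma \ref{lem:wh}, used along a chain of balls, gives $\int_UJ_y\le Cr^d\inf_BJ_y$. This proves \eqref{eq:carl}.

For $m'$ the pole is $x$, and $m'\le H^{b,x}_E(y)\le C\mu^{b,x}(E)$. Replace $a_1$ by a point $a_0\in D_0$ at distance at least $cr$ from $\partial\O\cup\{x\}$. By \eqref{eq:cross}, $\xi^{b,x}(a_0,l)\le-2/3$ for $l\in E$. The same argument gives $m'\le Cr^\alpha\inf_BJ_x/K(A,x)$. With Step 1 and \eqref{eq:3G}, this proves the upper bound in \eqref{eq:prod}.

\smallskip
\emph{Step 3: the lower bound.}

Let $v=g_y$, and let $\chi$ be a cutoff in $B$ equal to $1$ on $\frac12B$. Put
$$
G\chi=\int g_b\,\chi(b)\,db,\qquad W=v^{\beta-1}G\chi=\int K_y^{1-1/\beta}K_b^{1/\beta}\chi(b)\,db.
$$
By H\"older's inequality $W$ is supermedian for $X$, and it is bounded by a multiple of $K_y$. An excessive measure dominated by a potential is a potential \cite[Section 5]{Ge}, so $W$ is the $K$-potential of a positive measure. This measure does not charge $y$, because $W/K_y\to0$ at $y$. By ellipticity it has a smooth density $u$ elsewhere. Thus $Ku=W$, $u=LW$ by Lemma \ref{lem:inv}, and $\A_vu=0$ outside $B\cup\{y\}$.

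Since $W\ge0$, \eqref{eq:Lphi} gives $u\le Cr^{2-\alpha}v(A)^{\beta-1}$ on $B$. So $J_y-\sigma u\ge0$ on $B$ for
$$
\sigma=c\,r^{\alpha-2}v(A)^{1-\beta}\inf_BJ_y.
$$
Also $v^{1-\beta}K(J_y-\sigma u)^-\le\sigma G\chi$. By Lemma \ref{lem:comp}, $J_y\ge\sigma u$ everywhere.

It remains to bound $u(x)$ from below. We have $W=K_y\int(1+\xi(\cdot,b))\frac{g(x,b)}{g(x,y)}\chi(b)\,db$. Use again $\beta\xi=(1+\xi)^\beta-1-\Theta(\xi)$ and Lemma \ref{lem:inv}, now without cutting at $D_1$:
$$
u(x)=\frac1\beta\int\frac{g(x,b)}{g(x,y)}\chi(b)\int_\O\Theta(\xi(a,b))K(a,y)J(a,x)\,da\,db.
$$
By \eqref{eq:3G}, $\xi(a,b)\ge1$ when $b\in\frac12B$ and $|a-b|\le cr$, for a small enough $c$. Using \eqref{eq:3G} once more, we get $u(x)\ge c\,r^{d+2}v(A)^{\beta-1}\inf_BJ_x$. Multiplying by $\sigma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:J}]
By \eqref{eq:prod} we have a boundary Harnack principle for the jump kernel:
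\begin{equation}\label{eq:bhp}
\frac{J(x,y)}{J(x',y)}\asymp\frac{J(x,y')}{J(x',y')},\qquad x,x'\in D_0,\quad y,y'\in\O\setminus D_9.
\end{equation}
First take $z=x$, let $r$ be a small multiple of $\delta(x)\wedge|x-y|$, and take $|y'-x|=M^9r$. By \eqref{eq:diag} the right side is comparable to $1$. So $J_y$ satisfies Harnack's inequality away from $y$, and $\psi$ satisfies it in $\O$. By a Harnack chain and \eqref{eq:diag}, $J(x,y)\asymp|x-y|^{-d-\alpha}$ whenever $|x-y|$ is at most a fixed multiple of $\delta(x)\wedge\delta(y)$.

In general, let $s$ be a small multiple of $|x-y|$. We claim that $J(x,y)/J(x_s,y)\asymp\psi(x)/\psi(x_s)$. If $|x-o|\le\frac34\delta(o)$, both sides are comparable to $1$. Otherwise use \eqref{eq:bhp} with $y'=o$. In the same way $J(x_s,y)/J(x_s,y_s)\asymp\psi(y)/\psi(y_s)$. Since $J(x_s,y_s)\asymp|x-y|^{-d-\alpha}$, we obtain \eqref{eq:J}.
\end{proof}

\subsection{The killing rate}

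Put $\varrho(x,l)=(\delta(x)\wedge\delta(l))/|x-l|$. We claim that, uniformly in $x$,
\begin{equation}\label{eq:far}
\int_{\{\varrho(x,l)<\eta\}}K(x,l)\,\delta(l)^{-\alpha}\,dl\longrightarrow0\qquad\hbox{as }\eta\to0.
\end{equation}
The integrand equals $g\,\delta^{-2}(g\,\delta^{d-2})^{\beta-1}$, where $g=g(x,l)$ and $\delta=\delta(l)$. By \eqref{eq:bog} and \eqref{eq:hol}, the last factor is at most $C\varrho^{\e}$ for some $\e>0$ when $\varrho<1$. On the layer $\delta(l)\asymp2^j\delta(x)$, $j\in\mathbb Z$, we then have $\varrho\le C2^{-|j|}$. The integral of $g\,\delta^{-2}$ over each layer is bounded, since killed BM spends expected time $O(s^2)$ in $\{\delta<s\}$. Summing over $j$ proves \eqref{eq:far}.

The potential $K(\delta^{-\alpha}\ind_{\{\delta<2s\}})$ is bounded below by a constant on $\{\delta\le s\}$. By \eqref{eq:far}, it tends to $0$ at each point as $s\to0$. So, almost surely, $X$ stays in a compact subset of $\O$ during its lifetime, which is finite because $K1<\infty$. The probability of dying inside $\O$ is $K\kappa$ \cite[Section 4.5]{FOT}, so $K\kappa=1$. By ellipticity $\kappa$ is smooth, and $\A_1\kappa=0$.

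Now $\kappa\le C\delta^{-\alpha}$. By \eqref{eq:far}, for a small fixed $\eta$, at least half of the integral $K\kappa(x)$ comes from the set $\{\varrho\ge\eta\}\setminus B(x,\eta\delta(x))$. So the integral of $\kappa$ over this set is at least $c\,\delta(x)^{d-\alpha}$. Lemma \ref{lem:wh} with $v=1$, used along a chain of balls, gives $\kappa(x)\ge c\,\delta(x)^{-\alpha}$. This completes the proof of Theorem \ref{the:2}(1).

\section{The jump kernel in $C^{1,\gamma}$ domains}\label{sec:smooth}

\subsection{The exponent}

Let $\HH=\{x_d>0\}$ and $e=e_d$. Its Green kernel is
\begin{equation}\label{eq:gH}
g_\HH(x,l)=|x-l|^{2-d}-|\bar x-l|^{2-d}=\frac{d-2}2\int_0^{4x_dl_d}(|x-l|^2+s)^{-d/2}ds,
\end{equation}
where $\bar x$ is the reflection of $x$. Let $K_\HH=g_\HH^\beta$, and let $\A_\HH$ and $n_\HH$ correspond to $v=x_d$. From \eqref{eq:gH},
\begin{equation}\label{eq:nH}
n_\HH(e,l)\le C\,l_d^\beta(1+|l|)^{\alpha-d-2\beta-2},\qquad|l-e|\ge1/4.
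\end{equation}
Hence $\Lambda(p)=\A_\HH(l_d^p)(e)$ is defined and analytic for $-\beta-1<p<\beta-\alpha+2$.

\begin{lemma}\label{lem:Lambda}
$\Lambda$ has exactly one zero $q$ in $(\beta-\alpha,\beta-\alpha+2)$, and it is positive to the right of $q$. The number $\theta=q+\alpha-\beta$ is the only root of \eqref{eq:theta} in $(0,2)$.
\end{lemma}

\begin{proof}
Put $\theta=p+\alpha-\beta$, and first let $\theta<0$. The integral of $K_\HH(e,\cdot)$ over the hyperplane $l_d=t$ is $t^\beta k(t)$ for $t<1$. By symmetry and scaling it is $t^{\alpha-1-\beta}k(1/t)$ for $t>1$. Therefore
$$
K_\HH(l_d^p)(x)=x_d^{p+\alpha}\int_0^1k(t)\big(t^{2\beta-\alpha+\theta}+t^{-1-\theta}\big)\,dt .
$$
Applying $x_d^{\beta-1}\Delta x_d^{1-\beta}$ gives
$$
\Lambda(p)=\theta(\theta+1)\Big(\int_0^1k(t)t^{2\beta-\alpha+\theta}dt+\int_0^1\frac{k(t)-k(0)}{t^{1+\theta}}dt-\frac{k(0)}\theta\Big).
$$
Since $k(t)-k(0)=O(t^2)$, this identity continues analytically to $\theta<2$. In particular $\Lambda(\beta-\alpha)=-k(0)<0$.

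By \eqref{eq:touch}, $\Lambda''(p)=\int n_\HH(e,l)\,l_d^p\log^2l_d\,dl>0$. Write $l=(l',l_d)$. The horizontal derivatives of \eqref{eq:gH} show that $n_\HH(e,l)\ge c|l|^{\alpha-d-\beta-2}$ for large $l$ in the cone $l_d\le|l'|\le2l_d$. So $\Lambda(p)\to\infty$ as $\theta\uparrow2$. The lemma follows by convexity.
\end{proof}

\subsection{Barriers}

Let $\O$ be a bounded $C^{1,\gamma}$ domain; we may assume $\gamma<1$. Put $v=g_o$. By the Schauder estimates and the Hopf lemma, near $\partial\O$ the function $v$ is $C^{1,\gamma}$ up to the boundary and comparable to $\delta$. Thus $\varphi\asymp\delta^\beta$.

De Silva and Savin \cite[Theorem 1.1]{DS} proved that a harmonic function divided by a positive one, both vanishing on a $C^{1,\gamma}$ boundary portion, is $C^{1,\gamma}$ up to that portion, with a uniform estimate. Apply this, or the interior estimate, to $g_l/v$ in $B(x,c|x-l|)$. For $x$ near $\partial\O$ and every $l$ we get
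\begin{equation}\label{eq:nbound}
\Big|\nabla_x\log\frac{g(x,l)}{v(x)}\Big|\le\frac C{|x-l|}.
\end{equation}
Fix a smooth function $w$ on $\O$, with $0<w\le1$, that equals $v$ near $\partial\O$.

\begin{lemma}\label{lem:bar}
Let $I$ be a compact subset of $(\beta-\alpha,\beta-\alpha+2)$. There is $\e>0$ such that, for $p\in I$ and as $\delta\to0$,
$$
\A_vw^p=\delta^{\alpha-2}w^p\big(\Lambda(p)+O(\delta^{2\e})\big).
$$
\end{lemma}

\begin{proof}
Fix $x$ near the boundary and put $\eta=\delta(x)^\gamma$. Move and dilate $\O$ so that $x=e$ and a nearest boundary point is $0$. Normalize $v(e)=w(e)=1$. Then
$$
|l_d|\le C\eta|l|^{1+\gamma}\ \hbox{ on }\partial\O,\qquad|w(l)-l_d|\le C\eta(1+|l|)^{1+\gamma}\ \hbox{ in }\O.
$$
For $a\in B(e,3/4)$, extend $g_\HH(a,\cdot)$ by the first formula in \eqref{eq:gH}. On $\partial\O$ it is at most $C|l_d|(1+|l|)^{-d}\le C\eta$ in absolute value. By the maximum principle, $|g(a,l)-g_\HH(a,l)|\le C\eta$ for all $l\in\O$. By harmonicity, the derivatives of this difference in $a\in B(e,1/2)$ are $O(\eta)$. On $B(e,1/2)$ the same holds for its derivatives in $l$ and for those of $v-l_d$.

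Let $\chi$ be a cutoff in $B(e,1/2)$ equal to $1$ on $B(e,1/4)$. Write the potentials in the form $\int K(a,a+z)f(a+z)\,dz$ and differentiate in $a$. This gives
$$
\A_v(\chi w^p)(e)=\A_\HH(\chi l_d^p)(e)+O(\eta).
$$
It remains to compare the integrals of $(1-\chi)n_v(e,\cdot)w^p$ and $(1-\chi)n_\HH(e,\cdot)l_d^p$. By \eqref{eq:bog}, \eqref{eq:nbound} and \eqref{eq:nH}, each integrand is at most $C\delta(l)^{\beta+p}(1+|l|)^{\alpha-d-2\beta-2}$, where $\delta$ refers to the corresponding domain. Let $T$ be a small negative power of $\eta$. The regions $|l|>T$ and $\delta(l)<2/T$ contribute
$$
O\big(T^{p+\alpha-\beta-2}+T^{-\beta-p-1}\big).
$$
The set $\{|l|\le T,\ l_d\ge1/T\}$ lies in both domains and contains what is left of each. On it $g_\HH(e,l)\ge cT^{-d-1}$, so by \eqref{eq:n} the two integrands differ by $O(\eta T^C)$. If the power defining $T$ is small enough, all the errors are positive powers of $\eta$.
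\end{proof}

\begin{proof}[Proof of Theorem \ref{the:3}]
In view of Theorem \ref{the:2}, whose second part is proved in Section \ref{sec:density}, it is enough to show that $\psi\asymp\delta^q$. Take $\e$ so small that Lemma \ref{lem:bar} applies to $q$ and $q+\e$. Put
$$
b_-=w^q+w^{q+\e},\qquad b_+=2w^q-w^{q+\e}.
$$
Both are comparable to $\delta^q$. On some layer $\{\delta<\eta\}$ we have
$$
\A_vb_-\ge0,\qquad\A_vb_+\le-c\,\delta^{q+\e+\alpha-2}\le-c\,\delta^\beta .
$$
Since $q+\alpha>\beta$ and $q>-1$, summing \eqref{eq:bog} over dyadic shells gives $K\delta^q\le C\delta^\beta$. For small $\sigma>0$, the function $J_o-\sigma b_-$ is positive on $\{\delta\ge\eta\}$. By Proposition \ref{pro:eq} and Lemma \ref{lem:comp} it is nonnegative everywhere.

For the upper bound let $u=(1-\chi)J_o$, where $\chi$ is a small cutoff equal to $1$ near $o$. By \eqref{eq:star2}, $Ku\le C\varphi$. The vector in \eqref{eq:nbound} is $x$-harmonic in $l$, is bounded near $o$ and vanishes at $l=o$. So $n_v(x,l)\le C\delta(x)^\beta|l-o|^2$ on the support of $\chi$. Hence, for $x$ near the boundary,
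$$
\A_vu(x)=-\int\chi(l)n_v(x,l)J(l,o)\,dl\ge-C\delta(x)^\beta .
$$
Lemma \ref{lem:comp} now applies to $Nb_+-u$ for large $N$, and gives $u\le Nb_+$.
\end{proof}

\section{Estimates for the density of the semigroup}\label{sec:density}

In this section $\O$ is a bounded Lipschitz domain, and we prove Theorem \ref{the:2}(2). We use exit times and a bootstrap, as is usual for jump processes; compare \cite{BBCK}.

\subsection{The weights}

Put
$$
\rho(x,r)=\frac{r^\alpha\psi_r(x)}{\varphi_r(x)},\qquad Z(x,r)=r^{d+\alpha}\psi_r(x)^2,\qquad V(x,r)=r^d\varphi_r(x)^2.
$$
They change by a bounded factor if $r$ is doubled or $x$ is moved by $r$. Formula \eqref{eq:J} reads $J(x,y)\asymp\psi(x)\psi(y)/Z(x,|x-y|)$. With $R=|x-y|+\tau$, define
$$
\Phi_\tau(x,y)=\frac{\varphi(x)\rho(x,\tau)\,\varphi(y)\rho(y,\tau)}{\tau^\alpha Z(x,R)},\qquad
\Gamma_\tau(x,y)=\frac{\varphi(x)\rho(x,\tau)\,\psi(y)}{Z(x,R)}.
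$$
The right side of \eqref{eq:p} is comparable to $\Phi_\tau(x,y)$.

\begin{lemma}\label{lem:weights}
There is $\e_1>0$ such that, for $s\le r$,
\begin{equation}\label{eq:w}
\int_{B(x,r)}\psi\le Cr^d\psi_r(x),\qquad K(\ind_{B(x,r)}\psi)(x)\le C\varphi(x)\rho(x,r),\qquad\rho(x,s)\le C\Big(\frac sr\Big)^{\e_1}\rho(x,r).
\end{equation}
Moreover, for $\tau\le1$,
\begin{equation}\label{eq:conv}
\int\Gamma_\tau(x,z)\varphi(z)\,dz\le C\varphi(x),\qquad\int\Gamma_\tau(x,z)\Phi_\tau(z,y)\,dz\le C\Phi_\tau(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:J} and \eqref{eq:tail} at the point $x_r$, together with Harnack's inequality near $x_r$. For small $r$ the second is \eqref{eq:carl} with $y=o$, unless $x$ is near $o$, where it is clear. For $r$ of order $1$ it follows from the case of small $r$ and the integrability of $\psi$.

Each dyadic shell around $x$ contains a ball whose radius and distance to $\partial\O$ are at least a fixed multiple of the radius of the shell. So the second inequality and \eqref{eq:bog} give $\sum_{j\ge0}\rho(x,2^{-j}r)\le C\rho(x,r)$ for all $r$. The tails of this series therefore decrease geometrically, which is the third inequality.

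By the first inequality and \eqref{eq:hol},
\begin{equation}\label{eq:shell}
\int_{B(x,s)}\varphi\psi\le Cs^d\varphi_s(x)\psi_s(x)=C\,\frac{Z(x,s)}{\rho(x,s)} .
\end{equation}
Summing over the shells $|z-x|+\tau\asymp s$ gives the first part of \eqref{eq:conv}. The reverse of \eqref{eq:shell} holds by Harnack's inequality. Hence $Z/\rho$, and so $Z$, increases with the radius up to a constant. The second part of \eqref{eq:conv} amounts to
$$
\int\frac{\varphi(z)\psi(z)\rho(z,\tau)}{Z(x,|z-x|+\tau)\,Z(y,|z-y|+\tau)}\,dz\le\frac C{Z(x,R)}.
$$
By symmetry it suffices to integrate over $|z-x|\le|z-y|$, where $Z(y,|z-y|+\tau)\ge cZ(x,R)$. On the shell $|z-x|+\tau\asymp s$ we have $\rho(z,\tau)\le C(\tau/s)^{\e_1}\rho(x,s)$. Now use \eqref{eq:shell} and sum over dyadic $s$.
\end{proof}

\subsection{Exit times}

The function $\varphi$ is excessive for $X$. Let $(Y,\tilde\PP)$ be the $\varphi$-transform of $X$. It is symmetric with respect to $\m=\varphi^2dx$, and $\m(B(x,r))\asymp V(x,r)$. By \eqref{eq:bog}, its Green kernel with respect to $\m$ is
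\begin{equation}\label{eq:Kt}
\tilde K(x,y)=\frac{K(x,y)}{\varphi(x)\varphi(y)}\asymp\frac{|x-y|^\alpha}{V(x,|x-y|)}.
\end{equation}
We write $p^U_t$ for the density of $X$ killed on leaving $U$, and $T(x,r)$ for the exit time from $B(x,r)$. Dying counts as exiting.

\begin{lemma}\label{lem:diag}
There is an integer $n$ such that $p^U_t(w,z)\le C(r^\alpha/t)^n\varphi(w)\varphi(z)/V(x,r)$ for $U=B(x,r)$. There is $c_1>0$ such that $\tilde\PP_x(T(x,r)>c_1r^\alpha)\ge c_1$ for $r\le1$.
\end{lemma}

\begin{proof}
The Green operator $\tilde K_U$ of $Y$ in $U$ is dominated by $C\sum s^\alpha A_s$, where the sum is over dyadic $s\le4r$ and $A_s$ has kernel $\ind_{\{|w-z|<s\}}/V(w,s)$ on $U\times U$. Each $A_s$ is bounded on $L^1(\m)$ and on $L^\infty$. By doubling, its norm from $L^1(\m)$ to $L^\infty$ is at most $C(r/s)^{d'}/V(x,r)$, for some $d'$. Take $n>d'/\alpha$. By interpolation, $\tilde K_U$ maps $L^{n/j}$ to $L^{n/(j-1)}$, for $j=1,\dots,n$, with norm at most $Cr^\alpha V(x,r)^{-1/n}$. So the kernel of $\tilde K_U^n$ is at most $Cr^{n\alpha}/V(x,r)$. The first claim follows from the spectral theorem and $e^{-t\lambda}\le C(t\lambda)^{-n}$.

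Let $T=T(x,r)$. By \eqref{eq:Kt}, $\tilde\EE_wT\le Cr^\alpha$ for all $w$, and hence $\tilde\EE_xT^2\le Cr^{2\alpha}$. Put $u=\tilde K\ind_{B(x,\eta r)}$. Then
$$
\tilde\EE_xT\ge u(x)-\sup_{B(x,r)^c}u\ge(c\eta^\alpha-C\eta^d)r^\alpha .
$$
Choose $\eta$ small and apply the Paley--Zygmund inequality.
\end{proof}

Taking $U=\O$ shows that $p_t\le Ct^{-n}\varphi\otimes\varphi$. So the semigroup has an eigenfunction expansion that converges uniformly. The eigenfunctions are continuous, because $K$ maps bounded functions into $C_0(\O)$. By the Feller property, the sum is a continuous transition density for every starting point. In particular the Ikeda--Watanabe formula holds, with kernel $J$, from every starting point.

\begin{lemma}\label{lem:exit}
For every $\e>0$ there is $N$ such that, if $\tau\le1$, $t\le\tau^\alpha/N$ and $T=T(x,\tau)$, then
\begin{enumerate}
\item $\PP_x(T\le t,\ X_T\in dz)\le\e\,\Gamma_\tau(x,z)\,dz$ on $\{|z-x|\ge2\tau\}$;
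\item $\EE_x(\varphi(X_T);\,T\le t)\le\e\,\varphi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Ikeda--Watanabe formula and \eqref{eq:J}, it is enough to make $\EE_x\int_0^{T\wedge t}\psi(X_s)\,ds$ a small multiple of $\varphi(x)\rho(x,\tau)$. Split $B(x,\tau)$ into three parts, and measure their contributions in this unit.

By \eqref{eq:w}, the ball $B(x,\sigma\tau)$ contributes at most $C\sigma^{\e_1}$. By \eqref{eq:bog}, \eqref{eq:hol} and \eqref{eq:w}, the remaining points with $\delta<\eta\tau$ contribute at most $C_\sigma\eta^{\e_0}$. On the rest, $\psi\le C_\eta\,\varphi\,\psi_\tau(x)/\varphi_\tau(x)$. Since $\varphi$ is excessive, this part contributes at most $C_\eta/N$. Choose first $\sigma$, then $\eta$, then $N$.

(2) We must bound the $\tilde\PP_x$-probability that $Y$ leaves $B(x,\tau)$ alive before time $t$. Fix an integer $j$ and put $r=\tau/2j$. Consider the successive exits of $Y$ from balls of radius $r$, each centred at the previous exit position. On our event, either $j$ exits occur before time $t$, or one of the first $j$ exits occurs before time $t$ and has displacement at least $2r$.

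If $t\le c_1r^\alpha$, the first possibility has probability at most $(1-c_1)^j$. By part (1) at scale $r$ and \eqref{eq:conv}, the second has arbitrarily small probability when $N$ is large in terms of $j$.
\end{proof}

\subsection{Proof of Theorem \ref{the:2}(2)}

\emph{Upper bound.} Fix a small $\e$, take $N$ from Lemma \ref{lem:exit}, and let $\tau(t)=(Nt)^{1/\alpha}$. Define
$$
\mathcal M(t)=\sup\Big\{\frac{p_s(x,y)}{\Phi_{\tau(s)}(x,y)}:\ t\le s\le1/N,\ x,y\in\O\Big\}.
$$
By Harnack's inequality, $\Phi_\tau\ge c\,\tau^C\varphi\otimes\varphi$. So $\mathcal M(t)\le C_Nt^{-n'}$, with $n'$ independent of $N$.

Let $\tau=\tau(t)$, $U=B(x,\tau)$ and $U'=B(y,\tau)$, with exit times $T$ and $T'$. The semigroup and strong Markov properties give
$$
p_t(x,y)\le\int p^U_{t/2}(x,z)p^{U'}_{t/2}(y,z)\,dz+\EE_x\big(p_{t-T}(X_T,y);T\le\tfrac t2\big)+\EE_y\big(p_{t-T'}(X_{T'},x);T'\le\tfrac t2\big).
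$$
The first term vanishes if $|x-y|\ge2\tau$. Otherwise it is at most $C_N\Phi_\tau(x,y)$, by the Cauchy--Schwarz inequality and Lemma \ref{lem:diag}.

The second term is at most $C\mathcal M(t/2)\,\EE_x(\Phi_\tau(X_T,y);T\le t)$. If $|z-x|<2\tau$, then $\Phi_\tau(z,y)\le C\Phi_\tau(x,y)\varphi(z)/\varphi(x)$, and we use Lemma \ref{lem:exit}(2). For the other exit positions we use Lemma \ref{lem:exit}(1) and \eqref{eq:conv}. So the expectation is at most $C\e\,\Phi_\tau(x,y)$. The third term is symmetric. Thus
$$
\mathcal M(t)\le C_N+C\e\,\mathcal M(t/2),
$$
with $C$ independent of $\e$ and $N$. Choose $\e$ with $C\e<2^{-n'-1}$ and iterate. This shows that $\mathcal M$ is bounded, which is the upper bound for small $t$.

\smallskip
\emph{Lower bound.} Let $t$ be small, $\tau=t^{1/\alpha}$ and $r=c_1^{-1/\alpha}\tau$. Put $U_x=B(x,r)\cap\{\delta\ge\eta\tau\}$, and let $t/3\le s\le2t/3$. By the upper bound and \eqref{eq:hol},
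$$
\tilde\PP_x\big(Y_s\in B(x,r)\setminus U_x\big)\le C\eta^{2\e_0}.
$$
We fix $\eta$ so that this is at most $c_1/2$. Lemma \ref{lem:diag} then gives
$$
\int_{U_x}p_s^{B(x,r)}(x,w)\,dw\ge c\,\frac{\varphi(x)}{\varphi_\tau(x)}.
$$
Suppose that $|x-y|\ge3r$. Count only the paths that leave $B(x,r)$ by a jump from $U_x$ to $U_y$:
$$
p_t(x,y)\ge\int_{t/3}^{2t/3}\!\!\int_{U_x}\!\int_{U_y}p_s^{B(x,r)}(x,w)J(w,z)p_{t-s}(z,y)\,dz\,dw\,ds\ge c\,\Phi_\tau(x,y).
$$
Suppose now that $|x-y|<3r$. The annulus $6r\le|z-x|\le7r$ contains a ball of radius $cr$ on which $\delta\ge cr$. Integrate $p_{t/2}(x,z)p_{t/2}(z,y)$ over this ball and use the previous case. This again gives $p_t(x,y)\ge c\,\Phi_\tau(x,y)$.

\smallskip
\emph{Large times.} For a small fixed $t_0$ we now have $p_{t_0}\asymp\varphi\otimes\varphi$. So the positive eigenfunction belonging to $\lambda_1$ is comparable to $\varphi$. The semigroup property gives $p_t\asymp e^{-\lambda_1t}\varphi\otimes\varphi$ for all $t\ge t_0$. This also proves \eqref{eq:p} for $t_0\le t\le1$. \qed

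\appendix
\section{Some results on Lipschitz domains}

Let $\O$ be a bounded Lipschitz domain. Two points whose distance is at most a fixed multiple of their distances to $\partial\O$ are joined by a Harnack chain of bounded length. Since $d\ge3$, the chain can be made to go around a given point. If $f$ satisfies Harnack's inequality, then $f_r(x)$ changes by a bounded factor when we change the choice of $x_r$, double $r$, or move $x$ by $r$.

Bogdan's estimate \cite{Bo} for $g$, raised to the power $\beta$, is
\begin{equation}\label{eq:bog}
K(x,y)\asymp\frac{\varphi(x)\varphi(y)}{\varphi_R(x)^2}\,R^{\alpha-d},\qquad R=|x-y|.
\end{equation}
The Carleson estimate and the boundary H\"older estimate \cite{JK} give, for some $\e_0>0$,
\begin{equation}\label{eq:hol}
\varphi(w)\le C\Big(1\wedge\frac{\delta(w)}r\Big)^{\e_0}\varphi_r(x),\qquad w\in B(x,r).
\end{equation}

Let $D_j=\O\cap B(z,M^jr)$, and take $a,a'\in D_j$ and $l,l'\in\O\setminus D_{j+1}$. By \eqref{eq:bog}, $g(a,l)g(a',l')\asymp g(a,l')g(a',l)$. This remains true for any ratio $M>1$, with a constant depending on it. By \eqref{eq:bog} and \eqref{eq:hol}, $g(a,l)g(a',l')\le CM^{2-d}g(a,a')g(l,l')$ for $M\ge2$. We take $M$ so large that
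\begin{equation}\label{eq:cross}
g(a,l)\,g(a',l')\le\tfrac13\,g(a,a')\,g(l,l'),
\end{equation}
and that part (i) below holds.

\begin{lemma}\label{lem:app}
Let $x\in D_0$, $y\in\O\setminus D_9$ and $1\le j\le7$. Let $(U,U',P)$ be either $(D_{j+1},D_j,y)$ or $(\O\setminus\overline{D_j},\O\setminus D_{j+1},x)$.
\begin{enumerate}
\item[(i)] Let $h\ge0$ be $P$-harmonic in $U$, and bounded on sets at positive distance from the sphere that bounds $U$. Then $\sup_{U'}h\le C\inf_{U'}h$.
\item[(ii)] There is a probability measure $\nu$ on $\O\cap\partial U$ such that $\sup_{U'}h^2\le C\int h^2d\nu$ for every bounded $P$-harmonic function $h$ in $U$ that is continuous up to $\O\cap\partial U$.
\item[(iii)] If $h$ is $y$-harmonic in $D_5$ and $|h|\le S$ on $D_4$, then on $D_3$
$$
h=h(x)+\int\xi^{x,y}(\cdot,b)\,\nu(db),
$$
where $\nu$ is a positive measure on $\O\setminus D_3$ of mass at most $3S$.
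\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $hg_P$ vanishes continuously on $\partial\O$ away from the sphere. For large $M$, the boundary Harnack principle \cite{JK} and Harnack chains inside $U$ show that $h$ varies by a bounded factor on $\O\cap\partial U'$. The maximum principle extends this to $U'$.

(ii) The function $h^2g_P$ is subharmonic. Let $\tilde hg_P$ solve the Dirichlet problem in $U$ with the same boundary values. By (i), $h^2\le\tilde h\le C\tilde h(a)$ on $U'$, for any fixed $a\in U'$. Take for $\nu$ the harmonic measure of $U$ at $a$, weighted by $g_P/g_P(a)$.

(iii) Put $f=2+h/S$, so that $1\le f\le3$ on $D_4$. By \eqref{eq:cross} there is $\lambda>0$ with $\lambda g_x\ge3g_y$ on $D_3$ and $\lambda g_x\le g_y$ outside $D_4$. Consider the function equal to $\min(fg_y,\lambda g_x)$ on $D_4$ and to $\lambda g_x$ elsewhere. It is superharmonic and at most $\lambda g_x$, so it is the Green potential of a measure $\nu_0$. It equals $fg_y$ on $D_3$, so $\nu_0(D_3)=0$. Hence, on $D_3$,
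$$
f=\int\big(1+\xi^{x,y}(\cdot,b)\big)\frac{g(x,b)}{g(x,y)}\,\nu_0(db).
$$
The measure $\nu(db)=S\,g(x,b)\nu_0(db)/g(x,y)$ has mass $Sf(x)\le3S$ and gives the stated formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCK} M.~T. Barlow, R.~F. Bass, Z.-Q. Chen, M. Kassmann. Non-local Dirichlet forms and symmetric jump processes. \emph{Trans. Amer. Math. Soc.} 361 (2009), 1963--1999.

\bibitem{Bo} K. Bogdan. Sharp estimates for the Green function in Lipschitz domains. \emph{J. Math. Anal. Appl.} 243 (2000), 326--337.

\bibitem{BGR} K. Bogdan, T. Grzywny, M. Ryznar. Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. \emph{Ann. Probab.} 38 (2010), 1901--1923.

\bibitem{CPK} D. Carmi, J. Penedones, S. Komatsu. A study of quantum field theories in AdS at finite coupling. \emph{J. High Energy Phys.} 01 (2019), 200.

\bibitem{Chen} S. Chen. Proof of a conjecture concerning the Hadamard powers of inverse $M$-matrices. \emph{Linear Algebra Appl.} 422 (2007), 477--481.

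\bibitem{CKSV1} S. Cho, P. Kim, R. Song, Z. Vondra\v cek. Heat kernel estimates for Dirichlet forms degenerate at the boundary. arXiv:2211.08606.

\bibitem{CKSV2} S. Cho, P. Kim, R. Song, Z. Vondra\v cek. Markov processes with jump kernels decaying at the boundary. arXiv:2403.00480.

\bibitem{CKSV3} S. Cho, P. Kim, R. Song, Z. Vondra\v cek. Dirichlet heat kernel estimates for Markov processes with jump kernels blowing up at the boundary. arXiv:2611.30172.

\bibitem{DDMSV} C. Dellacherie, M. Duarte, S. Mart\'inez, J. San Mart\'in, P. Vandaele. Powers of Brownian Green potentials. \emph{Potential Anal.} 56 (2022), 227--265. Numbering as in arXiv:2004.02930.

\bibitem{DMS} C. Dellacherie, S. Mart\'inez, J. San Mart\'in. Hadamard functions of inverse $M$-matrices. \emph{SIAM J. Matrix Anal. Appl.} 31 (2009), 289--315.

\bibitem{DS} D. De Silva, O. Savin. A note on higher regularity boundary Harnack inequality. \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 6155--6163.

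\bibitem{Ei} N. Eisenbaum. Characterization of positively correlated squared Gaussian processes. \emph{Ann. Probab.} 42 (2014), 559--575.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{Ge} R.~K. Getoor. \emph{Excessive Measures}. Birkh\"auser, 1990.

\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{JK} D. Jerison, C. Kenig. Boundary behavior of harmonic functions in non-tangentially accessible domains. \emph{Adv. Math.} 46 (1982), 80--147.

\bibitem{MR} Z.-M. Ma, M. R\"ockner. \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}. Springer, 1992.

\bibitem{MO} D.~M. McAvity, H. Osborn. Conformal field theories near a boundary in general dimensions. \emph{Nuclear Phys. B} 455 (1995), 522--576.

\end{thebibliography}

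\end{document}
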